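\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{paralist}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{qs}[thm]{Question}
\theoremstyle{definition}
\newtheorem{os}[thm]{Remark}

\def\PP{{\mathbb P}}
\def\ZZ{{\mathbb Z}}
\def\V{{\mathcal V}}
\def\O{{\mathcal O}}
\def\ara{\operatorname{ara}}

\begin{document}

\title{A Short Proof of Varbaro's Bounds on the Arithmetical Rank of Segre Products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of Varbaro's results on the number of equations that define, set-theoretically, the Segre product of a hypersurface and a projective space. A division with remainder replaces the study of lines of high contact with the hypersurface, and it makes the restrictions on degree and genericity unnecessary. Thus, over an infinite field, $X\times\PP^1\subseteq\PP^{2n+1}$ is cut out by $2n$ equations for every hypersurface $X\subseteq\PP^n$. For a smooth plane curve of degree at least three, the least number of equations is four. The lower bounds come from one argument, valid in all characteristics.
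\end{abstract}

\section{Introduction}

To determine how many equations define a variety, one has to write down a system and then show that no shorter system exists. This note simplifies both steps for the Segre products $X\times\PP^m\subseteq\PP^N$, where $X\subseteq\PP^n$ is a hypersurface of degree $d$, $n\geq2$, $m\geq 1$ and $N=nm+n+m$. The following was known.
\begin{compactenum}
\item Bruns and Schw\"anzl \cite{BS} showed that $\PP^n\times\PP^m$ itself has arithmetical rank $N-2$.
\item Singh and Walther \cite{SW} obtained the value $4$ for $E\times\PP^1$, with $E$ a smooth plane cubic, in characteristic different from $3$.
\item Varbaro \cite{Va} proved that $2n$ equations suffice for $X\times\PP^1$ if some line meets $X$ in a single point (Theorem 3.4 there; we use the numbering of the arXiv version). He deduced the value $4$ for smooth plane curves of degree $d\geq3$ with a $d$-flex (Corollary 3.5). He also deduced the bound $2n$ for smooth $X$ with $d\leq2n-3$, and for general $X$ with $d\leq 2n-1$ (Corollary 3.8). Finally, he computed the arithmetical rank for a special family of hypersurfaces (Theorem 3.9) and for a conic times $\PP^m$ (Theorem 3.11).
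\end{compactenum}
The statements in the third item are the main result of \cite{Va}, and we know of no later proof of them. The longest step is \cite[Lemma 3.7]{Va}, which finds the required line by an induction on the dimensions of incidence varieties. This suggests a question.

\emph{Is the special line needed at all?}

It is not: a point outside $X$ is enough. We prove the following (Theorem \ref{main} and Corollary \ref{curves}).

\medskip
\noindent\emph{Let $X\subseteq\PP^n$ be a hypersurface over a field $k$, missing at least one $k$-rational point of $\PP^n$ (this is automatic if $k$ is infinite). Then the ideal $I$ of $X\times\PP^1\subseteq\PP^{2n+1}$ satisfies
\[2n-1\leq\ara(I)\leq\ara_h(I)\leq2n.\]
If $X$ is a smooth plane curve of degree at least $3$, then $\ara(I)=\ara_h(I)=4$.}
\medskip

Every hypersurface with a line as above meets this hypothesis (Remark \ref{field}). Varbaro's two other computations follow in a few lines each (Theorems \ref{special} and \ref{conic}).

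The new ingredient is the equation $H$ of Lemma \ref{H}. It separates two points of $X$ that have the same projection from a point outside $X$, and it is constructed by polynomial division. Taking a power of an equation and reducing it modulo others, so as to get a polynomial, is an old device in this subject; compare Moh \cite{Mo} for monomial curves, and the equations of scrolls in \cite{BaVa}. Our other equations are those of \cite{Va}. They involve the sums of minors from \cite[Lemma 5.9]{BrVe}, which we handle directly, without straightening laws.

For the lower bounds, \cite{Va} has two arguments. One uses \'etale cohomology and a theorem of Lyubeznik, and bounds $\ara_h$. The other uses Hodge theory and results of Hartshorne and Ogus, and bounds $\ara$ in characteristic $0$. Working on the affine cone, we get both conclusions at once from textbook properties of \'etale cohomology. The principle is not ours: it goes back to Newstead \cite{Ne} and \cite{BS}, and its form with compact supports is in Barile \cite[Corollary 2]{Bar}. The passage to the cone appears, for de Rham cohomology, in \cite{SW}.

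The shorter proof also gives more.
\begin{compactenum}
\item It covers every smooth plane quartic over an infinite field, the case left open in \cite[Remark 3.6]{Va}.
\item The lower bounds hold for inhomogeneous equations in every characteristic.
\item The theorem on conics holds in characteristic $2$ as well.
\end{compactenum}
The paper \cite{Va} also contains results on depth and on a conjecture of Lyubeznik. They are separate from the determination of these arithmetical ranks, and we do not treat them.

\section{Preliminaries for the lower bounds}

Throughout, $k$ is a field and $K$ is its algebraic closure. Let $I$ be a homogeneous ideal in a polynomial ring in $N+1$ variables over $k$. Its \emph{arithmetical rank} $\ara(I)$ is the least number of polynomials generating an ideal with radical $\sqrt I$. Allowing only homogeneous polynomials, we get $\ara_h(I)\geq\ara(I)$. By the Nullstellensatz, a set of polynomials over $k$ generates $I$ up to radical exactly when it has the same zeros as $I$ in $K^{N+1}$.

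\subsection{What we use from \'etale cohomology}

In this section schemes are quasi-projective over $K$, and we may take $k=K$, since extending the field cannot increase $\ara(I)$. Let $\ell$ be a prime invertible in $K$, put $\Lambda=\ZZ/\ell\ZZ$, and identify $\mu_\ell$ with $\Lambda$. We write $H^i_c(T)$ for \'etale cohomology with compact supports and coefficients in $\Lambda$. It depends only on $T_{\rm red}$. For projective $T$ it is the ordinary group $H^i(T)$, whose dimension we call $b_i(T)$. We need five standard facts.
\begin{compactenum}[(a)]
\item If $T$ is smooth and affine of pure dimension $e$, then $H^i_c(T)=0$ for $i<e$. This is Artin's vanishing theorem combined with Poincar\'e duality \cite[VI.7.2, VI.11.2]{Mi1}.
\item For $Y$ closed in $T$ there is a long exact sequence \cite[III.1.30]{Mi1}
\[\cdots\to H^i_c(T)\to H^i_c(Y)\to H^{i+1}_c(T\setminus Y)\to H^{i+1}_c(T)\to\cdots.\]
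\item If $\pi:L\to T$ is the total space of a line bundle, then $H^i_c(L)\cong H^{i-2}_c(T)$. Indeed $R^q\pi_!\Lambda=0$ for $q\neq2$, and the trace map identifies $R^2\pi_!\Lambda$ with $\Lambda$ \cite[XVIII.1.1]{SGA4}.
\item For projective $T$ one has $b_i(T\times\PP^m)=\sum_{j=0}^m b_{i-2j}(T)$, by the K\"unneth formula \cite[VI.8.13, VI.5.6]{Mi1}.
\item A smooth connected projective curve $\Gamma$ of genus $g$ has $b_1(\Gamma)=2g$ and $H^2(\Gamma)\cong\Lambda$. Under this isomorphism the Chern class of a line bundle is its degree modulo $\ell$ \cite[Proposition 14.2]{Mi2}.
\end{compactenum}

\subsection{A bound in every characteristic}

\begin{lem}\label{vanishing}
Let $T$ be smooth and affine of pure dimension $e$, and let $Y\subseteq T$ be the zero set of $r$ regular functions $f_1,\ldots,f_r$. Then $H^i_c(Y)=0$ for $i<e-r$.
\end{lem}
\begin{proof}
We use induction on $r$, the case $r=0$ being (a). Let $Y'$ be the zero set of $f_1,\ldots,f_{r-1}$. Then $Y'\setminus Y$ is the zero set of the same $r-1$ functions on the smooth affine scheme $\{f_r\neq0\}$. So for $i<e-r$ both ends of the exact sequence $H^i_c(Y')\to H^i_c(Y)\to H^{i+1}_c(Y'\setminus Y)$ vanish by induction.
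\end{proof}

\begin{prop}\label{betti}
Let $Z=\V_+(I)\subseteq\PP^N$. If $b_i(Z)>b_{i-2}(Z)$ for some $i\geq1$, then $\ara(I)\geq N-i$.
\end{prop}
\begin{proof}
Let $V\subseteq\mathbb A^{N+1}$ be the affine cone over $Z$. Then $V\setminus\{0\}$ is the complement of the zero section in the total space of $\O_Z(-1)$. By (b) and (c) there is an exact sequence
\[H^{i-2}(Z)\to H^i(Z)\to H^{i+1}_c(V\setminus\{0\}),\]
so the last group is nonzero. By (b) again it injects into $H^{i+1}_c(V)$, because a point has no cohomology in degree $i\geq1$. Lemma \ref{vanishing} now gives $i+1\geq N+1-\ara(I)$.
\end{proof}

\begin{cor}\label{lower}
Let $X\subseteq\PP^n$ be closed of positive dimension, let $m\geq1$, and let $I$ be the ideal of $Z=X\times\PP^m\subseteq\PP^N$. Then $\ara(I)\geq N-2$. If $X$ is a smooth connected curve of positive genus, then $\ara(I)\geq N-1$.
\end{cor}
\begin{proof}
Let $\Gamma$ be the normalization of an irreducible curve in $X$, and choose $\ell$ not dividing the degree of $\O_X(1)$ on $\Gamma$. By (e), the Chern class of $\O_X(1)$ has nonzero image in $H^2(\Gamma)$, so $b_2(X)>0$. By (d), $b_2(Z)=b_2(X)+b_0(X)>b_0(Z)$. In the second case we also have $b_1(Z)=b_1(X)>0=b_{-1}(Z)$. Apply Proposition \ref{betti} with $i=2$ and $i=1$ respectively.
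\end{proof}

\section{Upper bounds}

\subsection{Notation}

Let $F\in k[x_0,\ldots,x_n]$ be a nonzero form of degree $d\geq1$, with $n\geq2$, and put $X=\V_+(F)$. Let $I$ be the ideal of $X\times\PP^m$ in its Segre embedding. We view $K^{N+1}$ as the space of $(n+1)\times(m+1)$ matrices. The zero set of $I$ is then
\[V=\{\text{matrices of rank at most $1$ whose columns are zeros of $F$}\}.\]
To prove $\ara_h(I)\leq r$ we must find $r$ forms over $k$ with zero set $V$.

When $m=1$ we call the columns $u=(u_0,\ldots,u_n)$ and $v=(v_0,\ldots,v_n)$, and we set
\[g_h=\sum_{a<b,\ a+b=h}(u_av_b-u_bv_a).\]
A prime denotes omission of the last coordinate, so that $x'=(x_0,\ldots,x_{n-1})$.

\subsection{The equations}

The first lemma is the elementary reason why sums such as $g_h$ are useful.

\begin{lem}\label{sums}
Let $w_0,\ldots,w_r$ be vectors spanning a space of dimension at least $2$. For $a<b$, let $c_{ab}$ be a scalar that vanishes exactly when $w_a,w_b$ are linearly dependent. Let $w_i$ be the first nonzero vector, and $w_j$ the first vector that is not a multiple of $w_i$. Then $i<j$ and
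\[\sum_{a<b,\ a+b=i+j}c_{ab}\neq0.\]
\end{lem}
\begin{proof}
If $a<i$, then $w_a=0$. If $a>i$, then $a<b<j$, so $w_a$ and $w_b$ are multiples of $w_i$. Hence the sum equals $c_{ij}$, which is nonzero.
\end{proof}

The second lemma supplies the last equation.

\begin{lem}\label{H}
Suppose that $x_n^d$ has coefficient $1$ in $F$. There is a form $H(u,v)$ over $k$, of degree $d$ in $u$ and of degree $d$ in $v$, with the following property. If $u,v\in K^{n+1}$ are zeros of $F$ and $u',v'$ are linearly dependent, then
\[H(u,v)=0\iff u,v\text{ are linearly dependent}.\]
\end{lem}
\begin{proof}
Divide $(s-t)^{2d}$ by $F(x',s)$ as a polynomial in $s$. Then divide the remainder by $F(x',t)$ as a polynomial in $t$. We obtain a form $R(x',s,t)$ of total degree $2d$, and of degree less than $d$ in each of $s$ and $t$, such that
\[R\equiv(s-t)^{2d}\quad\text{modulo }F(x',s)\text{ and }F(x',t).\]
A monomial of $R$ is $s^at^b$ times a monomial of degree $(d-a)+(d-b)$ in $x'$. It can therefore be factored as $A(x',s)B(x',t)$, where $A$ and $B$ are monomials of degree $d$. In this way we write $R=\sum_\nu c_\nu A_\nu(x',s)B_\nu(x',t)$, and we define
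\[H(u,v)=\sum_\nu c_\nu A_\nu(u)B_\nu(v).\]

Let $u,v$ be as in the statement. If $u=0$ or $v=0$, both conditions hold. Otherwise $u'$ and $v'$ are nonzero, because $F(0,\ldots,0,x_n)=x_n^d$. Rescaling $v$ affects neither condition, so we may assume $u'=v'$. Then
\[H(u,v)=R(u',u_n,v_n)=(u_n-v_n)^{2d}.\]
This vanishes exactly when $u=v$. Since $u'=v'\neq0$, that is exactly when $u,v$ are dependent.
\end{proof}

\begin{thm}\label{main}
Suppose that some $k$-rational point of $\PP^n$ lies outside $X$. Then the ideal $I$ of $X\times\PP^1\subseteq\PP^{2n+1}$ satisfies
\[2n-1\leq\ara(I)\leq\ara_h(I)\leq2n.\]
\end{thm}
\begin{proof}
The lower bound is Corollary \ref{lower}. For the upper bound, move the given point to $[0,\ldots,0,1]$ and scale $F$, so that Lemma \ref{H} applies. We claim that $V$ is the zero set of the $2n$ forms
\[F(u),\quad F(v),\quad g_1,\ \ldots,\ g_{2n-3},\quad H(u,v).\]
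They vanish on $V$, the last one by Lemma \ref{H}. Conversely, suppose that they vanish on a matrix $(u,v)$ of rank $2$. Apply Lemma \ref{sums} to its rows $w_a=(u_a,v_a)$, with $c_{ab}=u_av_b-u_bv_a$. We get $g_{i+j}(u,v)\neq0$, hence $i+j\geq2n-2$. As $i<j\leq n$, this means
\begin{equation}\label{ij}
j=n\quad\text{and}\quad i\geq n-2.
\end{equation}
So $w_0,\ldots,w_{n-1}$ are multiples of $w_i$, and $u',v'$ are dependent. Lemma \ref{H} gives $H(u,v)\neq0$, a contradiction. Thus every common zero has rank at most $1$, and lies in $V$.
\end{proof}

\begin{cor}\label{curves}
If, in addition, $X$ is a smooth plane curve of degree $d\geq3$, then $\ara(I)=\ara_h(I)=4$.
\end{cor}
\begin{proof}
Over $K$ the curve is connected, of genus $\binom{d-1}{2}>0$. Corollary \ref{lower} with $N=5$ gives $\ara(I)\geq4$, and Theorem \ref{main} gives $\ara_h(I)\leq4$.
\end{proof}

\begin{os}\label{field}
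The hypothesis of Theorem \ref{main} always holds over an infinite field. Over any field it holds if a line defined over $k$ meets $X$ in a single point, since a line has at least three rational points. Such a line is assumed in \cite[Theorem 3.4, Corollary 3.5]{Va}, and the proof of \cite[Corollary 3.8]{Va} consists in finding one, by a dimension count over an algebraically closed field. So Theorem \ref{main} and Corollary \ref{curves} contain all the cases established in those three statements. The only hypersurfaces left out are those over a finite field that pass through every rational point. They have no such line, and we claim no upper bound for them.
\end{os}

For the hypersurfaces of \cite[Theorem 3.9]{Va} the equation $H$ can be omitted. No smoothness is needed.

\begin{thm}\label{special}
Let $F=x_n^d+\sum_{a=0}^{n-3}x_aG_a$, where the $G_a$ are forms of degree $d-1$. Then the ideal $I$ of $X\times\PP^1$ has $\ara(I)=\ara_h(I)=2n-1$.
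\end{thm}
\begin{proof}
Suppose that $F(u),F(v),g_1,\ldots,g_{2n-3}$ vanish on a matrix of rank $2$. The derivation of (\ref{ij}) did not use $H$, so $w_0=\cdots=w_{n-3}=0$ and $w_n\neq0$. But then $u_n^d=F(u)=0$ and $v_n^d=F(v)=0$, so $w_n=0$, a contradiction. Hence these $2n-1$ forms define $V$. The lower bound is Corollary \ref{lower}.
\end{proof}

We finish with \cite[Theorem 3.11]{Va}, which is also a case of the theorem on scrolls in \cite{BaVa}. The equations are Varbaro's, written in terms of the polar form.

\begin{thm}\label{conic}
Let $X\subseteq\PP^2$ be a smooth conic over any field. Then the ideal $I$ of $X\times\PP^m\subseteq\PP^{3m+2}$ has $\ara(I)=\ara_h(I)=3m$.
\end{thm}
\begin{proof}
Put $B(x,y)=F(x+y)-F(x)-F(y)$. For zeros $x,y$ of $F$ we have $F(sx+ty)=st\,B(x,y)$. Since $X$ contains no line over $K$, it follows that $B(x,y)=0$ exactly when $x,y$ are dependent. Apply Lemma \ref{sums} to the columns $z_0,\ldots,z_m$ of the matrix, with $c_{ab}=B(z_a,z_b)$. It shows that $V$ is the zero set of the $3m$ forms
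\[F(z_0),\ \ldots,\ F(z_m),\qquad\sum_{a<b,\ a+b=h}B(z_a,z_b)\quad(1\leq h\leq2m-1).\]
The lower bound $N-2=3m$ is Corollary \ref{lower}.
\end{proof}

Over an infinite field, the arithmetical rank of $X\times\PP^1$ for a smooth plane curve $X$ is now known in all cases. It is $3$ for $d\leq2$, by Theorems \ref{special} and \ref{conic}, and $4$ for $d\geq3$. In higher dimension, Theorem \ref{main} leaves two possible values.

\begin{qs}
For $n\geq3$, is there a smooth hypersurface $X\subseteq\PP^n$ such that $X\times\PP^1\subseteq\PP^{2n+1}$ needs $2n$ equations?
\end{qs}

\end{document}
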